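# Kernel density estimation for arbitrary dyadic arrays: an exact criterion for normality, the optimal Berry–Esseen rate, and confidence bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing distribution theory for the dyadic kernel density estimator assumes that an outcome has a bounded, smooth density given the latent types of both its nodes. We remove this assumption. For nonnegative kernels and a condition on the marginal law alone, the standardized estimator is asymptotically standard normal if and only if its Hájek projection satisfies Lindeberg's condition. If the density given one node is bounded, the studentized estimator is normal up to a Kolmogorov error of order $h^{1/2}+(N^2h)^{-1/2}$, uniformly over all degrees of degeneracy. This order is optimal. Under the same condition, uniform confidence bands are valid over the whole range $N^{-2}\ll h\ll1$, up to logarithms.

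## 1. Setting and previous results

Let $N\ge3$, $n=\binom N2$, and
$$W_{ij}=W(A_i,A_j,V_{ij}),\qquad 1\le i<j\le N.$$
Here $(A_i)$ and $(V_{ij})$ are independent i.i.d. families, and $W$ is measurable and symmetric in its first two arguments. All arrays are extended symmetrically, and diagonal terms are omitted from sums. The law may depend on $N$.

Let $K$ be bounded and compactly supported with $\int K=1$, and let $0<h\le1$. The estimator of the density $f$ of $W_{12}$ is
$$\hat f(w)=\frac1n\sum_{i<j}K_{ij}(w),\qquad K_{ij}(w)=\frac1hK\Big(\frac{w-W_{ij}}h\Big).$$
With $\hat K_{ij}=K_{ij}-\hat f$, the dyadic-robust covariance estimator is
$$\hat\sigma(w,w')=\frac1{n^2}\Big[\sum_i\Big(\sum_j\hat K_{ij}(w)\Big)\Big(\sum_j\hat K_{ij}(w')\Big)-\sum_{i<j}\hat K_{ij}(w)\hat K_{ij}(w')\Big].$$
Put $\sigma^2=\operatorname{Var}\hat f(w)$, $\hat\sigma^2=\hat\sigma(w,w)$, and
$$U=\frac{\hat f(w)-E\hat f(w)}{\sigma},\qquad \hat v=\frac{\hat\sigma^2}{\sigma^2},\qquad T=\frac U{\sqrt{\hat v}},$$
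with $T=0$ if $\hat v\le0$.

**Results for this estimator.**

* Graham, Niu and Powell [1] proved asymptotic normality and consistency of the variance estimator. They assume that the pair-conditional density $f_{W|AA}$ exists and is bounded and smooth. Their 2019 proof takes $Nh$ bounded below. No rate of normal approximation is given.
* Chiang and Tan [2] obtained uniform convergence rates and, when $Nh^2\to\infty$, empirical likelihood inference. They also assume that $f_{W|AA}$ is smooth.
* Cattaneo, Feng and Underwood [3] have the strongest results known to me: minimax rates, strong approximations, and uniform bands that are robust to degeneracy. They assume that $f_{W|AA}$ is uniformly Lipschitz and that $f_{W|A}(w\mid\cdot)$ has bounded variation in a scalar latent type. Their coupling error contains a term $N^{-5/4}h^{-7/8}$. This restricts the bands to $h\gg N^{-2/3}$ when degenerate points are present, and to $h\gg N^{-6/7}$ otherwise.

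**Related general results.** Degenerate means of exchangeable arrays can have non-Gaussian limits (Menzel [4]). Zhang [5] gives Berry–Esseen bounds for generalized U-statistics, with constants that depend on the size of the leading projections. Le Minh [6] gives conditions for uniform normality in two-way arrays, including an equivalence. These require bounded kurtosis or $L^2$-compactness of the normalized projections, and both fail for a shrinking kernel. Imai and Koike [7] give high-dimensional Gaussian approximations for ordinary U-statistics with size-dependent kernels, in terms of contraction norms.

## 2. New results

Fix $w$ and define
$$X_{ij}=\frac{K((w-W_{ij})/h)}{\|K\|_\infty},\qquad p=E|X_{12}|,\qquad s^2=\operatorname{Var}\sum_{i<j}X_{ij},$$
$$d(a)=E[\,|X_{12}|\mid A_1=a],\qquad g(a)=E[X_{12}\mid A_1=a]-EX_{12}.$$
Our standing assumption concerns only the marginal law. For a constant $M$,
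$$p\le Mh,\qquad \operatorname{Var}X_{12}\ge h/M.\tag{M}$$
This holds for small $h$ if $f$ is bounded and bounded away from zero near $w$. Some results also use
$$d\le Mh\quad\text{a.s.},\tag{B}$$
which holds if $W_{12}$ has a bounded density near $w$ given $A_1$ alone. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $M$ and $K$.

Write $U=L+R$, where
$$L=\sum_i\xi_i,\qquad \xi_i=\frac{(N-1)g(A_i)}s,$$
$$R=\sum_{i<j}\eta_{ij},\qquad\eta_{ij}=\frac{X_{ij}-EX_{12}-g(A_i)-g(A_j)}s.$$
Thus $L$ is the Hájek projection and $E[\eta_{12}\mid A_1]=0$. With $b^2=ER^2=nE\eta_{12}^2$, we have $NE\xi_1^2+b^2=1$.

**Theorem 1 (exact criterion).** *Assume $K\ge0$ and (M), and let $\tau=h^{1/2}+(N^2h)^{-1/6}$. For all real $t,u$,*
$$\big|Ee^{\mathrm itL+\mathrm iuR}-e^{-b^2u^2/2}Ee^{\mathrm itL}\big|\lesssim(1+|t|+|u|)^3\tau,\qquad E\Big|\hat v-\sum_i\xi_i^2-b^2\Big|\lesssim\tau.\tag{1}$$
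*If $h\to0$ and $N^2h\to\infty$, then $U\Rightarrow\mathcal N(0,1)$ if and only if*
$$NE\big[\xi_1^2\,1\{|\xi_1|>x\}\big]\to0\quad\text{for every }x>0.\tag{2}$$
*In that case $\hat v\to1$ in $L^1$ and $T\Rightarrow\mathcal N(0,1)$.*

*For every kernel that is negative on a set of positive measure, there are arrays satisfying (M) and (2) for which $U$ does not converge to $\mathcal N(0,1)$.*

So for $K\ge0$ the degenerate part $R$ is always asymptotically Gaussian and independent of $L$, even when $L$ is not Gaussian. In [1–3] the latent interaction $E[R\mid A_1,\dots,A_N]$ is negligible. Here it may carry all of the variance.

Let $d_K(Y)=\sup_z|P(Y\le z)-\Phi(z)|$, and put
$$\delta=\sqrt h+\frac1{N\sqrt h},\qquad \ell^2=\frac{N^5}{s^4}E\big[d(A_1)^4\,1\{d(A_1)>2Mh\}\big].$$

**Theorem 2 (Berry–Esseen bound).** *Under (M), for any kernel,*
$$d_K(U)+d_K(T)+\|\hat v-1\|_2\ \lesssim\ \varepsilon:=\frac{1+Nh}s+\ell\ \lesssim\ \delta+\ell.$$
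*Under (B), $\ell=0$. If $K\ge0$, then $\ell^2\lesssim NE\xi_1^4$.*

**Theorem 3 (optimality).** *Suppose $\int K^3\ne0$, as is the case when $K\ge0$. There are $M,c,\delta_0>0$, depending only on $K$, such that for every $(N,h)$ with $\delta\le\delta_0$, some array satisfying (M) and (B) has $d_K(T)\ge c\delta$. In this array, $f_{W|AA}$ is a mixture of two fixed normal densities.*

Thus $\delta$ is the exact worst-case order, even within the smooth models of [1–3].

For bands, let $I\subset\mathbb R$ and let $\mathcal G\subset I$ be a grid with at most $N^9$ points. Let $\hat\Sigma$ be the matrix $\hat\sigma(w,w')/(\hat\sigma(w,w)\hat\sigma(w',w'))^{1/2}$ on $\mathcal G$, or the identity if some estimated variance is not positive. In the spirit of [3], let $\hat\Sigma^+$ be a correlation matrix nearest to $\hat\Sigma$ in the entrywise maximum norm. Let $\hat c_\alpha$ be the $(1-\alpha)$-quantile of the sup norm of a $\mathcal N(0,\hat\Sigma^+)$ vector.

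**Theorem 4 (bands).** *If (M) and (B) hold at every $w\in I$, then*
$$\sup_{0<\alpha<1}\Big|P\Big(\max_{w\in\mathcal G}|T(w)|\le\hat c_\alpha\Big)-(1-\alpha)\Big|\lesssim(\log N)^{3/2}\delta^{1/4}.$$
*If $K$ is Lipschitz and every point of $I$ is within $N^{-8}$ of $\mathcal G$, the same bound holds with $\sup_{w\in I}$ in place of the maximum.*

The bands therefore need only $h\log^{12}N\to0$ and $N^2h/\log^{12}N\to\infty$.

**Remarks.**

1. *Bias.* The proofs show that $\hat\sigma\ge\sigma/2$ outside an event whose probability is within the stated error. Hence centring at $f$ adds $O(|E\hat f-f|/\sigma)$ in Theorem 2. By (10) below, it adds $O(\sqrt{\log N}\sup_I|E\hat f-f|/\sigma)$ in Theorem 4. We always have $1/\sigma\lesssim N\sqrt h$.
2. *Bandwidth.* The rate $\delta$ is smallest at $h=1/N$, the "knife-edge" bandwidth of [1]. Under (B) with $f$ Lipschitz, the Wald interval for $f(w)$ then has uniform coverage error $O(N^{-1/2})$. At the MSE-optimal bandwidth $h\asymp N^{-2/5}$, the worst-case value of $d_K(T)$ is of order $N^{-1/5}$.
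3. *Examples outside [1–3].* If $W_{ij}=|A_i-A_j|$ and $A_i$ has a bounded density, then (B) holds although $f_{W|AA}$ does not exist. This extension was proposed in [1]. If $W_{ij}=\max(A_i,A_j)$ with $A_i$ uniform on $[0,1]$, even $f_{W|A}$ does not exist. For $K\ge0$ and $0<w<1$, the variable $|\xi_1|$ is then $O((Nh)^{-1/2})$, and has this order with probability of order $h$. So (2) holds exactly when $Nh\to\infty$.
4. *What is not claimed.* The necessity statement concerns $U$, not $T$. Theorem 4 approximates the supremum and does not couple the whole process, as [3] does. Its exponent $1/4$ is not claimed to be optimal.

## 3. Second-moment estimates

Let $E_i$ integrate out $A_i$ and all $V_{ij}$, $j\ne i$. Put
$$R_i=\sum_j\eta_{ij},\qquad B_i=\xi_i+R_i,\qquad\tilde B_i=\xi_i+\tfrac12R_i.$$
Then $E_i\xi_i=E_iR_i=0$ and $\sum_i\tilde B_i=U$. Neither $L-\xi_i$ nor $R-R_i$ involves node $i$.

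For any symmetric array $Y_{ij}=Y(A_i,A_j,V_{ij})$,
$$\operatorname{Var}\sum_{i<j}Y_{ij}=n\operatorname{Var}Y_{12}+N(N-1)(N-2)\operatorname{Var}E[Y_{12}\mid A_1].\tag{3}$$
With $\gamma^2=Eg^2$, this and (M) give
$$s^2\gtrsim N^2h+N^3\gamma^2.\tag{4}$$

Let $\mathcal K$ and $Q$ be the integral operators, on $L^2$ of the law of $A_1$, with kernels
$$k(a,a')=E[X_{12}\mid A_1=a,A_2=a'],\qquad q(a,a')=E[\eta_{12}\mid A_1=a,A_2=a'].$$
Then $Q=\Pi\mathcal K\Pi/s$, where $\Pi$ projects onto mean-zero functions. Define
$$m(a)=E[\eta_{12}^2\mid A_1=a],\qquad\kappa^2=N^2E\eta_{12}^4+N^3Em^2,\qquad\nu^2=N^4\|Q^2\|_{HS}^2.$$
Quantities of this kind go back to Hall [8]. The main work below is to control them without a pair-conditional density.

**Lemma 5.**

(a) $m\le8(d+p)/s^2$ and $E\eta_{12}^4\lesssim p/s^4$.

(b) $NER_1^4+NE(\sum_j\eta_{1j}^2)^2+\operatorname{Var}\sum_{i<j}\eta_{ij}^2\lesssim\kappa^2$.

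(c) Both $\sum_iR_i^2$ and $\sum_iE_iR_i^2$ have mean $2b^2$ and variance $\lesssim\kappa^2+\nu^2$.

(d) Let $\zeta_i=\zeta(A_i)$ be bounded and complex valued. Both $\sum_i\zeta_iR_i$ and $\sum_iE_i[\zeta_iR_i]$ have mean zero and variance $\lesssim N^2E[|\zeta|^2m]+N^3\|Q\zeta\|^2$.

(e) $\hat v=\sum_iB_i^2-\sum_{i<j}\eta_{ij}^2+\rho$, where $|\rho|\lesssim N^{-1}\big(\sum_i\xi_i^2+\sum_iR_i^2+L^2+R^2\big)$.

*Proof.* (a) We have $s|\eta_{12}|\le|X_{12}|+d(A_1)+d(A_2)+p\le4$. The middle expression has conditional mean $2(d(A_1)+p)$ given $A_1$.

(b) Given $A_1$, the $\eta_{1j}$ are i.i.d. and centred. This bounds the first two terms, and (3) bounds the third.

(c) Write
$$\sum_iR_i^2=2\sum_{i<j}\eta_{ij}^2+Y,\qquad Y=\sum_i\sum_{j\ne l}\eta_{ij}\eta_{il}.$$
Call $i$ the centre and $j,l$ the leaves of a term of $Y$. Each term has mean zero. A product of two terms has mean zero if a leaf of one does not occur in the other. Two cases remain.

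* The terms have the same vertex set. There are $O(N^3)$ such products, each with absolute mean at most $E\eta_{12}^2\eta_{13}^2=Em^2$.
* They have the same leaves and different centres. There are $O(N^4)$ such products, each with mean $\|Q^2\|_{HS}^2$.

With (b), this handles $\sum_iR_i^2$. Next, if $q_2$ is the kernel of $Q^2$,
$$\sum_iE_iR_i^2=(N-1)\sum_jm(A_j)+(N-2)\sum_{j\ne l}q_2(A_j,A_l).$$
Since $q_2$ has mean zero in each argument, the bound follows.

(d) The first sum is $\sum_{i<j}(\zeta_i+\zeta_j)\eta_{ij}$, and $E[(\zeta_1+\zeta_2)\eta_{12}\mid A_1]=Q\zeta(A_1)$. Apply (3). The second sum is $(N-1)\sum_jQ\zeta(A_j)$.

(e) Put $y_{ij}=(X_{ij}-EX_{12})/s=\eta_{ij}+(\xi_i+\xi_j)/(N-1)$ and $c_N=(N-2)/(N-1)$. The $i$th row sum of $y$ is $c_N\xi_i+R_i+L/(N-1)$. Centring the row sums and the entries gives
$$\hat v=\sum_i(c_N\xi_i+R_i)^2-\frac{(c_NL+2R)^2}N-\sum_{i<j}y_{ij}^2+\frac{U^2}n.$$
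The claim follows from this and
$$\sum_{i<j}y_{ij}^2=\sum_{i<j}\eta_{ij}^2+\frac{2\sum_i\xi_iR_i}{N-1}+\frac{(N-2)\sum_i\xi_i^2+L^2}{(N-1)^2}.\qquad\square$$

## 4. Proof of Theorem 1

We may assume $\tau\le1$, since both left sides in (1) are $O(1)$. Then $s\gtrsim1$ and $s^{-1/3}+N^{-1/2}\lesssim\tau$.

**Step 1: positivity controls the interaction.** Since $K\ge0$, we have $0\le k\le1$ and $d=p+g$. We claim that
$$\|\mathcal K\|_{op}\le2p+3\gamma^{2/3}.\tag{5}$$
For $\theta>0$ let $S=\{d>2p+\theta\}$. The restriction of $k$ to $S^c\times S^c$ has row integrals at most $2p+\theta$. By Schur's test, its operator norm is at most $2p+\theta$.

On $S$ we have $d\le2g\le2g^2/\theta$. Since $k^2\le k$, the rest of $k$ has squared Hilbert–Schmidt norm at most $2E[d1_S]\le4\gamma^2/\theta$. Taking $\theta=\gamma^{2/3}$, or $\theta\downarrow0$ if $\gamma=0$, proves (5).

By (4) and (5), $N\|Q\|_{op}\lesssim\sqrt h+s^{-1/3}\lesssim\tau$. Since $N^2\|Q\|_{HS}^2\le N^2E\eta_{12}^2\lesssim1$, we get $\nu\lesssim\tau$. Lemma 5(a) and $d=p+g$ give
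$$Nm(A_1)\lesssim\frac{|\xi_1|}s+\frac1N,\qquad\kappa^2\lesssim\frac1{s^2}+\frac1N\lesssim\tau^2.\tag{6}$$
If $|\zeta_1|\le\min(1,|\xi_1|)$, then $N^2E[|\zeta|^2m]\lesssim1/s+1/N\lesssim\tau^2$ and $N^3\|Q\zeta\|^2\lesssim\tau^2$. For such $\zeta$, Lemma 5 yields
$$\Big\|\sum_i\zeta_iR_i\Big\|_2+\Big\|\sum_iR_i^2-2b^2\Big\|_2+\Big\|\sum_{i<j}\eta_{ij}^2-b^2\Big\|_2\lesssim\tau.\tag{7}$$

**Step 2: characteristic functions.** Fix $t$ and let $\chi(u)=Ee^{\mathrm itL+\mathrm iuR}$. We have $R=\frac12\sum_iR_i$, and $R_i$ is orthogonal to every function of $(L-\xi_i,R-R_i)$. Therefore
$$\chi'(u)=\frac{\mathrm i}2E\Big[e^{\mathrm itL+\mathrm iuR}\sum_iR_i\big(1-e^{-\mathrm it\xi_i-\mathrm iuR_i}\big)\Big].$$
Expand
$$1-e^{-\mathrm it\xi_i-\mathrm iuR_i}=(1-e^{-\mathrm it\xi_i})+\mathrm iuR_i+O\big(|tu\xi_iR_i|+u^2R_i^2\big).$$
Apply (7) with $\zeta_i=(1-e^{-\mathrm it\xi_i})/(2+|t|)$. By Cauchy–Schwarz and Lemma 5(b), $NE[|\xi_1|R_1^2+|R_1|^3]\lesssim\kappa$. Hence
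$$|\chi'(u)+b^2u\chi(u)|\lesssim(1+|t|+|u|)^2\tau.$$
Integrating the derivative of $e^{b^2u^2/2}\chi(u)$ gives the first bound in (1).

**Step 3: the variance estimator.** Since $E[R_1^2\mid A_1]\le Nm(A_1)$, (6) gives
$$NE\big[|\xi_1R_1|\,1\{|\xi_1|>1\}\big]\lesssim s^{-1/2}+N^{-1/2}\lesssim\tau.$$
Together with (7) for $\zeta_i=\xi_i1\{|\xi_i|\le1\}$, this shows $E|\sum_i\xi_iR_i|\lesssim\tau$. Lemma 5(e), (7) and $E|\rho|\lesssim1/N$ now give the second bound in (1).

**Step 4: the equivalence.** Assume (2). Lindeberg's theorem gives $Ee^{\mathrm itL}-e^{-(1-b^2)t^2/2}\to0$. Truncation at a small level $x$ gives $\sum_i\xi_i^2-(1-b^2)\to0$ in $L^1$. The conclusions follow from (1).

Conversely, suppose $U\Rightarrow\mathcal N(0,1)$. Since $|Ee^{\mathrm i\xi_1}-1|\le1/(2N)$, (1) gives
$$|Ee^{\mathrm iU}|=\exp\Big(-\tfrac12+NE\big[\tfrac12\xi_1^2-1+\cos\xi_1\big]\Big)+o(1).$$
Hence $NE[\frac12\xi_1^2-1+\cos\xi_1]\to0$. The integrand is nonnegative, and is at least $c_x\xi_1^2$ on $\{|\xi_1|>x\}$ for some $c_x>0$. This is Feller's argument, and it proves (2).

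**Step 5: kernels that change sign.** Let $P(A_i=1)=P(A_i=-1)=\sqrt h/2$, with $A_i=0$ otherwise. If $A_iA_j=0$, draw $W_{ij}$ from $\mathcal N(w,1)$. Let $\mu=O(h)$ be the resulting mean of $X_{ij}$.

The uniform laws on $\{y:K((w-y)/h)>0\}$ and $\{y:K((w-y)/h)<0\}$ give $X_{ij}$ a positive and a negative mean, neither depending on $h$. So for a fixed small $\theta>0$ and all small $h$, mixtures of these laws give the means $\mu\pm\theta$. Use these mixtures when $A_iA_j=\pm1$.

The marginal density is bounded above and below near $w$, so (M) holds. Also $k(a,a')=\mu+\theta aa'$. Thus $g=0$, (2) holds, and $s\asymp N\sqrt h\to\infty$. Along a subsequence,
$$E[U\mid A_1,\dots,A_N]=\frac\theta s\sum_{i<j}A_iA_j\Rightarrow c(Z^2-1),$$
where $c>0$ and $Z$ is standard normal. If $U\Rightarrow Z$, conditional Jensen and uniform integrability would give $E(Z-x)_+\ge E(c(Z^2-1)-x)_+$ for all $x$. This is false for large $x$. $\square$

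## 5. Proof of Theorem 2

The bound $(1+Nh)/s\lesssim\delta$ follows from (4). Under (B), clearly $\ell=0$. If $K\ge0$, then $d\le2g$ on $\{d>2Mh\}$, so $\ell^2\lesssim NE\xi_1^4$. It remains to prove the main bound.

**Step 1: all error terms are controlled by $\varepsilon$.** We show that
$$N^{-1}+NE\xi_1^4+\kappa^2+\nu^2+N^3\|Q\xi\|^2\lesssim\varepsilon^2.\tag{8}$$
Let $d_*=d1\{d>2Mh\}$. For $j=1,2,3$, using $x^j\le x+x^4$ for $x\geq 0$,
$$NE(Nd)^j\le N^2p\,(2MNh)^{j-1}+NE[Nd_*+(Nd_*)^4]\lesssim s^4\varepsilon^2.$$
By Lemma 5(a), the cases $j=1,2$ bound $\kappa^2$.

Let $\bar k(a,a')=E[\,|X_{12}|\mid A_1=a,A_2=a']\in[0,1]$. Its row integral is $d$. Projections do not increase Schatten norms, so $s^4\|Q^2\|_{HS}^2\le\|\mathcal K^2\|_{HS}^2$. The last quantity is the integral of a product of four factors $k$ around a four-cycle. Bounding one factor by $1$ and the others by $\bar k$ gives
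$$\|\mathcal K^2\|_{HS}^2\le E[d(A_1)\bar k(A_1,A_2)d(A_2)]\le Ed^3.$$
So the case $j=3$ bounds $\nu^2$.

Since $|g|\le d+Mh$, we have $Eg^4\lesssim h^2\gamma^2+Ed_*^4$. By Cauchy–Schwarz,
$$\|\mathcal Kg\|^2\le E[d(A_1)\bar k(A_1,A_2)g(A_2)^2].$$
The region where both $d(A_1)$ and $d(A_2)$ are at most $2Mh$ contributes at most $4M^2h^2\gamma^2$. Elsewhere $d(A_1)g(A_2)^2\lesssim d_*(A_1)^3+d_*(A_2)^3$, which contributes $O(Ed_*^4)$. By (4),
$$NE\xi_1^4+N^3\|Q\xi\|^2\lesssim\frac{N^5}{s^4}\big(h^2\gamma^2+Ed_*^4\big)\lesssim\varepsilon^2.$$
Finally, $NE\xi_1^4+\kappa^2\ge((1-b^2)^2+b^4)/N\ge1/(2N)$. This proves (8).

**Step 2: resampling and the variance estimator.** Let $F^i$ be the value of a statistic $F$ after $A_i$ and all $V_{ij}$ are replaced by independent copies. Let $\Delta_iF=F-F^i$, and let $E'$ integrate out the copies. Put $D_i=\Delta_i\tilde B_i$. Since $\sum_iE'D_i=U$, exchangeability gives
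$$E[UF]=\tfrac12\sum_iE[D_i\Delta_iF].\tag{9}$$
Note that $\Delta_iU=\Delta_iB_i$. Define
$$\Gamma=\tfrac12\sum_iE'[D_i\Delta_iU]=\tfrac12\sum_i\big(\tilde B_iB_i+E_i[\tilde B_iB_i]\big),$$
$$\Lambda=\sum_iE'\big[(\Delta_i\xi_i)^2+(\Delta_iR_i)^2\big]=\sum_i\big(\xi_i^2+R_i^2+E_i[\xi_i^2+R_i^2]\big).$$
Lemma 5 and (8) give $\|\Gamma-1\|_2\lesssim\varepsilon$ and $\|\Lambda\|_2\lesssim1+\varepsilon$.

Taking $F=U^3$ in (9) gives $EU^4\lesssim E[U^2\Lambda]$, so $\|U\|_4^2\lesssim1+\varepsilon$. The same bound holds for $L$, because $EL^4\le3+NE\xi_1^4$, and hence for $R$. Thus $\|\rho\|_2\lesssim(1+\varepsilon)/N\lesssim\varepsilon$, and Lemma 5 yields
$$\|\hat v-1\|_2\lesssim\varepsilon.$$
For the Kolmogorov bounds we may now assume $\varepsilon\le1$.

The operators $P_i=1-E_i$ are commuting orthogonal projections. They decompose $F$ into orthogonal components $F_S=\prod_{i\in S}P_i\prod_{i\notin S}E_iF$, with $F_\emptyset=EF$. The statistic $\hat v$ is a sum of terms that each involve at most four nodes, so $\hat v_S=0$ for $|S|>4$. Hence
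$$\sum_iE(\Delta_i\hat v)^2=2\sum_S|S|\,E\hat v_S^2\le8\operatorname{Var}\hat v\lesssim\varepsilon^2.$$

**Step 3: a Stein inequality.** This step follows Shao and Zhang [9] and Zhang [5]. For any bounded statistic $F$,
$$d_K(F)\le E|F-U|+E\Big|1-\tfrac12\sum_iE'[D_i\Delta_iF]\Big|+2E\Big|\sum_iE'[\,|D_i|\Delta_iF]\Big|.\tag{S}$$
To see this, let $\varphi$ be the bounded solution of $\varphi'(x)-x\varphi(x)=1\{x\le z\}-\Phi(z)$. It is standard that $|\varphi|$, $|\varphi'|$ and $|x\varphi(x)|$ are at most $1$, and that $x\varphi(x)$ is nondecreasing [10, Lemma 2.3]. So, up to a constant, $\varphi'$ is the difference of two nondecreasing functions bounded by $1$. For each such function $\psi$,
$$\Big|\int_{F^i}^F(\psi(y)-\psi(F))\,dy\Big|\le\Delta_iF\,\Delta_i\psi(F).$$
By exchangeability,
$$\tfrac12E[\,|D_i|\Delta_iF\,\Delta_i\psi(F)]=E[\,|D_i|\Delta_iF\,\psi(F)].$$
Now apply (9) to $\varphi(F)$ and write
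$$\Delta_i\varphi(F)=\varphi'(F)\Delta_iF+\int_{F^i}^F(\varphi'(y)-\varphi'(F))\,dy.$$
Substitution in $E[\varphi'(F)-F\varphi(F)]$ proves (S).

**Step 4: the standardized statistic.** Let $H_i=E'[\,|D_i|\Delta_iU]$. By antisymmetry $E_iH_i=0$, so $P_iH_i=H_i$. Since the projections commute,
$$E\Big(\sum_iH_i\Big)^2=\sum_{i,j}E[(P_jH_i)(P_iH_j)]\le\sum_{i,j}\|P_jH_i\|_2^2.$$
This is a discrete form of the Skorohod isometry. The diagonal terms sum to $O(NE\xi_1^4+NER_1^4)=O(\varepsilon^2)$.

For the other terms, fix $i$ and put $x=\Delta_i\xi_i$, $z_j=\Delta_i\eta_{ij}$ and $y=\sum_jz_j$. Then $H_i=E'\Psi(x,y)$, where $\Psi(x,y)=|x+y/2|(x+y)$. The variable $E'\Psi(x,y-z_j)$ does not involve node $j$, so $P_j$ annihilates it. Moreover,
$$|\Psi(x,y)-\Psi(x,y-z_j)|\lesssim|z_j|(|x|+|y|+|z_j|).$$
By Lemma 5(b) and (8),
$$\sum_{j\ne i}\|P_jH_i\|_2^2\lesssim E\Big[x^4+y^4+\Big(\sum_jz_j^2\Big)^2\Big]\lesssim\frac{\varepsilon^2}N.$$
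So $E|\sum_iH_i|\lesssim\varepsilon$, and (S) gives $d_K(U)\lesssim\varepsilon$.

**Step 5: studentization.** Let $\omega=\max(\hat v,\frac12)^{-1/2}-1$ and $J=U\omega$. Then $|\omega|\lesssim|\hat v-1|$ and $|\Delta_i\omega|\lesssim|\Delta_i\hat v|$. In particular $E|J|\lesssim\varepsilon$.

Since $\Delta_iJ=U\Delta_i\omega+\omega^i\Delta_iU$, Cauchy–Schwarz, exchangeability and Step 2 give
$$\sum_iE|D_i\Delta_iJ|\lesssim\big(E[U^2\Lambda]\big)^{1/2}\Big(\sum_iE(\Delta_i\hat v)^2\Big)^{1/2}+E[\Lambda|\omega|]\lesssim\varepsilon.$$
Thus (S) and Step 4 give $d_K(U+J)\lesssim\varepsilon$. Finally, $P(T\ne U+J)\le P(\hat v<\frac12)\lesssim\varepsilon^2$. $\square$

## 6. Proof of Theorem 3

We isolate the classical first Edgeworth term of a studentized mean. Throughout, $Z$ is standard normal and $\delta$ is small.

**Step 1: reduction.** Fix a real Schwartz function $\varphi$ whose Fourier transform is supported in $[-1,1]$ and for which
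$$a_\varphi:=E[(2Z^2+1)\varphi'(Z)]\ne0.$$
Such a function exists because the Fourier transform of $((2x^2+1)e^{-x^2/2})'$ is entire and not identically zero.

Taylor expansion in $\hat v$ gives
$$\varphi(T)=\varphi(U)-\tfrac12U\varphi'(U)(\hat v-1)+O((\hat v-1)^2).$$
When $|\hat v-1|>\frac12$, this holds because $\varphi$ and $x\varphi'(x)$ are bounded. Under (M) and (B), the remainder has mean $O(\delta^2)$ by Theorem 2.

Suppose that, for some numbers $\lambda$ and $e_N\ge\delta^2$, uniformly in $|t|\le1$,
$$\begin{aligned}Ee^{\mathrm itU}&=e^{-t^2/2}\big(1+(\mathrm it)^3\lambda/6\big)+O(e_N),\\ E[(\hat v-1)e^{\mathrm itU}]&=\mathrm it\lambda e^{-t^2/2}+O(e_N).\end{aligned}\tag{E}$$
Fourier inversion and Gaussian integration by parts then give
$$E\varphi(T)-E\varphi(Z)=\frac\lambda6E\varphi'''(Z)-\frac\lambda2E[Z^2\varphi'(Z)]+O(e_N)=-\frac{\lambda a_\varphi}6+O(e_N).$$
The left side is at most $\|\varphi'\|_{L^1}d_K(T)$ in absolute value. Hence
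$$d_K(T)\ge c|\lambda|-Ce_N.$$

To verify (E) we use the following expansion. Let $\zeta_1,\dots,\zeta_l$ be i.i.d. and centred, with $|\zeta_j|\lesssim\delta$. Let $S$ be their sum, and suppose $v=ES^2\le1$. Put $\lambda=lE\zeta_1^3=O(\delta)$. For $|t|\le1$,
$$\begin{aligned}Ee^{\mathrm itS}&=e^{-vt^2/2}\big(1+(\mathrm it)^3\lambda/6\big)+O(\delta^2),\\ E\Big[\Big(\sum_j\zeta_j^2-v\Big)e^{\mathrm itS}\Big]&=\mathrm it\lambda e^{-vt^2/2}+O(\delta^2).\end{aligned}\tag{I}$$
The first line follows by expanding $\log Ee^{\mathrm it\zeta_1}$ to third order. The left side of the second line equals
$$lE[(\zeta_1^2-E\zeta_1^2)e^{\mathrm it\zeta_1}]\,(Ee^{\mathrm it\zeta_1})^{l-1}=(\mathrm it\lambda+O(\delta^2))(e^{-vt^2/2}+O(\delta)).$$

Let $C_0\ge4$ be a constant chosen below. For small $h$, both of the following models satisfy (M) and (B) with $M$ depending only on $K$.

**Step 2: the case $Nh>C_0$.** Let $A_i$ be Bernoulli with mean $\theta=1/(Nh)$. Given the types, draw $W_{ij}$ from $\mathcal N(w,4)$ with probability $(A_i+A_j)/2$, and from $\mathcal N(w,1)$ otherwise.

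Then $k$ is additive, so $Q=0$. Also $g(a)=c_h(a-\theta)$ with $|c_h|\asymp h$. Consequently
$$s^2\asymp N^2h,\qquad|\xi_i|\lesssim\sqrt h,\qquad|\lambda|\asymp\sqrt h\asymp\delta\quad\text{for }\lambda=NE\xi_1^3.$$
Lemma 5(a) gives $m\lesssim N^{-2}$ and $\kappa\lesssim N^{-1/2}$. The rest of Lemma 5 then gives
$$E\Big|\hat v-\sum_i\xi_i^2-b^2\Big|\lesssim N^{-1/2}.$$

Given the types, the $\eta_{ij}$ are independent, centred and $O(1/s)=O(N^{-1/2})$. Their total conditional variance $b_A^2$ satisfies $\|b_A^2-b^2\|_2\lesssim\kappa$, by Lemma 5(b) and Jensen's inequality. Therefore
$$E[e^{\mathrm itR}\mid A_1,\dots,A_N]=e^{-b_A^2t^2/2}+O(b_A^2/s),$$
and this differs from $e^{-b^2t^2/2}$ by $O(N^{-1/2})$ in $L^2$.

Applying (I) to the $\xi_i$ proves (E) with $e_N=\delta^2+N^{-1/2}$, with constants independent of $C_0$. Since $N^{-1/2}\le\sqrt{h/C_0}$, we can fix $C_0$ so large that $d_K(T)\gtrsim\delta$ for small $\delta$.

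**Step 3: the case $Nh\le C_0$.** Let the $W_{ij}$ be i.i.d. $\mathcal N(w,1)$. Then $\xi_i=0$, and the $\eta_{ij}$ are i.i.d. and $O(\delta)$. Since $\int K^3\ne0$, the number $\lambda=nE\eta_{12}^3$ satisfies
$$|\lambda|\asymp\frac1{N\sqrt h}\ge\frac\delta{1+C_0}.$$
With $Y$ as in the proof of Lemma 5(c), we have $\hat v=\sum_{i<j}\eta_{ij}^2+Y+\rho$. Here $E|\rho|\lesssim1/N$ and
$$|E[Ye^{\mathrm itU}]|\le N^3\big|E[\eta_{12}e^{\mathrm it\eta_{12}}]\big|^2\le N^3/n^2\lesssim1/N\le\delta^2.$$
Applying (I) to the $\eta_{ij}$ proves (E) with $e_N=\delta^2$. Taking $\delta_0$ small completes the proof. $\square$

## 7. Proof of Theorem 4

Put $r=2+\log N$ and $\vartheta=r^{3/2}\delta^{1/4}$. We may assume that $\vartheta$ is smaller than a suitable constant.

Index coordinates by $u,v\in\mathcal G\times\{+,-\}$, including each statistic with both signs. Maxima of absolute values then become ordinary maxima. Now $U$ is a vector, with correlation matrix $\Sigma$. For polynomially many variables in $N$, the $L^r$ or $L^{2r}$ norm of the maximum is at most a constant times the largest individual norm. We use this repeatedly.

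**Step 1: concentration.** Define
$$\Theta=\max_{i,u}\Big(|\xi_i^u|+\sum_j|\eta_{ij}^u|\Big),\qquad H=\max_u\Big(\sum_i(\xi_i^u)^2+\sum_i(R_i^u)^2+\sum_{i<j}(\eta_{ij}^u)^2\Big).$$
By (B), in each coordinate $|\xi_i|\lesssim Nh/s$ and $|\eta_{ij}|\lesssim(|X_{ij}|+h)/s$. Given $A_i$, the $|X_{ij}|$ are independent, lie in $[0,1]$, and have mean at most $Mh$. Hence $E\exp(\sum_j|X_{ij}|)\le e^{2MNh}$, and
$$\|\Theta\|_{2r}\lesssim\frac{Nh+r}{N\sqrt h}\le r\delta.$$

If $F^{(j)}$ is any statistic that does not involve node $j$, then
$$\|F-EF\|_r\lesssim r^{3/2}\Big\|\Big(\sum_j(F-F^{(j)})^2\Big)^{1/2}\Big\|_r.\tag{D}$$
Indeed, let $\mathcal F_j$ be generated by the first $j$ node variables and the edge variables among them. The $j$th martingale difference of $F$ equals
$$E[F-F^{(j)}\mid\mathcal F_j]-E[F-F^{(j)}\mid\mathcal F_{j-1}].$$
Now use two classical inequalities (see [11]). Burkholder's inequality bounds the $L^r$ norm of a martingale by $Cr$ times that of its square function. The dual Doob inequality states that $\|\sum_jE[Y_j\mid\mathcal F_j]\|_{r/2}\le\frac r2\|\sum_jY_j\|_{r/2}$ for $Y_j\ge0$ and any filtration. Together they give (D).

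Consider $F=\sum_ix_iy_i$, where each of $x,y$ is one of the vectors $(\xi_i^u)_i$ or $(R_i^u)_i$. Let $F^{(j)}$ be the same sum after node $j$ is deleted. Deletion changes $x_i$ by $x_{ij}$, which is $0$ or $\eta_{ij}^u$ respectively, and similarly for $y$. Thus
$$F-F^{(j)}=x_jy_j+\sum_{i\ne j}(x_{ij}y_i+x_iy_{ij}-x_{ij}y_{ij}).$$
The symmetric matrices $(x_{ij})$ and $(y_{ij})$ have operator norm at most $\Theta$, by Schur's test. Also $|x_j|\le\Theta$ and $(\sum_ix_{ij}y_{ij})^2\le\Theta^2\sum_iy_{ij}^2$. Hence $\sum_j(F-F^{(j)})^2\lesssim\Theta^2H$. The same bound holds for $F=\sum_{i<j}\eta_{ij}^u\eta_{ij}^v$.

For all these forms, (D) gives $\|F-EF\|_r\lesssim r^{5/2}\delta\|H\|_r^{1/2}$. In particular $\|H\|_r\lesssim1+r^{5/2}\delta\|H\|_r^{1/2}$, so
$$\|H\|_r\lesssim1,\qquad\|F-EF\|_r\lesssim r^{5/2}\delta.$$
Applying (D) to $L^u$ and $R^u$ gives $\|\max_u(|L^u|+|R^u|)\|_r\lesssim r^{3/2}$.

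Let $\hat v_{uv}$ be the estimated covariance divided by the true standard deviations. Polarizing the algebraic identity in Lemma 5(e), we conclude that
$$E\max_{u,v}\Big|\sum_i\tilde B_i^uB_i^v-\Sigma_{uv}\Big|+E\max_{u,v}|\hat v_{uv}-\Sigma_{uv}|\lesssim r^{5/2}\delta.\tag{C}$$

**Step 2: Gaussian approximation.** We use the smooth-maximum interpolation of Chernozhukov, Chetverikov and Kato [12]. Let $G\sim\mathcal N(0,\Sigma)$ be independent of the data. Their anti-concentration inequality [13, Theorem 3] states that
$$\sup_zP\big(|\max_uG_u-z|\le x\big)\le4x\big(1+E\max_uG_u\big)\lesssim x\sqrt r.\tag{10}$$

Put $\beta=\delta^{-1/4}$. Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Set
$$F_z(x)=\chi\Big(\log\sum_ue^{\beta(x_u-z)}\Big),\qquad\pi_u(x)=\frac{e^{\beta x_u}}{\sum_ve^{\beta x_v}}.$$
The function $F_z$ lies between the indicators of $\{\max_ux_u\le z-Cr/\beta\}$ and $\{\max_ux_u\le z+1/\beta\}$. By (10), passing from $F_z$ to indicators costs $O(r^{3/2}/\beta)=O(\vartheta)$.

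The derivatives of the logarithm are cumulants under the weights $\pi(x)$. By Hölder's inequality,
$$\sum_{u,v}|\partial_{uv}F_z|\lesssim\beta^2,\qquad|D^3F_z(x)[y,y',y']|\lesssim\beta^3\sum_u\pi_u(x)(|y_u|+|y'_u|)^3.$$
Also $\pi_u(x+y)\le e^2\pi_u(x)$ whenever $\beta\|y\|_\infty\le1$.

Let $Z_t=\sqrt t\,U+\sqrt{1-t}\,G$. Gaussian integration by parts gives
$$\frac d{dt}EF_z(Z_t)=\frac1{2\sqrt t}\sum_iE[\tilde B_i\cdot\nabla F_z(Z_t)]-\frac12\sum_{u,v}\Sigma_{uv}E\partial_{uv}F_z(Z_t).$$
The vector $Z_t-\sqrt tB_i$ does not involve node $i$, so $E[\tilde B_i\cdot\nabla F_z(Z_t-\sqrt tB_i)]=0$. Subtract this term and expand around $Z_t$.

By (C), the second-order terms total $O(\beta^2r^{5/2}\delta)$. On $\{\beta\Theta\le1\}$, the third-order remainders total at most a constant times
$$\beta^3\sum_u\pi_u(Z_t)\sum_i(|\xi_i^u|+|R_i^u|)^3\lesssim\beta^3\Theta H,$$
which has mean $O(\beta^3r\delta)$. On $\{\beta\Theta>1\}$, their expected total is at most a constant times
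$$NE(\beta\Theta)^{2r}\le N(Cr\delta^{3/4})^{2r}\le1/N.$$
Each of these errors is $O(\vartheta)$. Writing $F_0$ for the distribution function of $\max_uG_u$, we obtain
$$\sup_z\big|P(\max_uU^u\le z)-F_0(z)\big|\lesssim\vartheta.\tag{11}$$

The same interpolation applies between two Gaussian vectors, with no third-order remainder. It shows that changing the entries of $\Sigma$ by at most $x$ changes $F_0$ by $O(\vartheta+\beta^2x)$.

**Step 3: feasible critical values.** By (C), Step 1 and Markov's inequality, with probability $1-O(\vartheta)$,
$$\max_{u,v}|\hat v_{uv}-\Sigma_{uv}|\le\vartheta\delta^{1/2},\qquad\max_uU^u\le\delta^{-1/4}.$$
Work on this event. The entries of $\hat\Sigma-\Sigma$ are $O(\vartheta\delta^{1/2})$. So are those of $\hat\Sigma^+-\Sigma$, because $\Sigma$ is a candidate in the minimization.

The Gaussian comparison in Step 2 gives $|F_0(\hat c_\alpha)-(1-\alpha)|\lesssim\vartheta$. Also $\max_u|T^u-U^u|\lesssim\vartheta\delta^{1/4}$, and by (10) a shift of this size changes $F_0$ by $O(\vartheta)$. Hence $\{\max_uT^u\le\hat c_\alpha\}$ lies between the two events $\{F_0(\max_uU^u)\le1-\alpha\pm C\vartheta\}$. Now (11) and continuity of $F_0$ prove the result for the grid.

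**Step 4: the continuum.** Let $K$ be Lipschitz. Since $\delta\le1$, we have $h\ge N^{-2}$ and $s\gtrsim1$. As a function of $w$, the sum $\sum_{i<j}(X_{ij}-EX_{12})$ is bounded by $N^2$ and has Lipschitz constant $O(N^4)$. Both $s^2$ and $s^2\hat v$ have Lipschitz constant $O(N^5)$.

On the event in Step 3, $s^2\hat v\gtrsim1$ on $\mathcal G$. Moving a distance $N^{-8}$ from a grid point therefore changes $T$ by $O(1/N)$. By (10), this adds $O(\sqrt r/N)=O(\vartheta)$ to the error. $\square$
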